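# Grid-like minors from Menger's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kreutzer and Tazari proved that topological grid-like minors can be found in polynomial time in graphs of polynomially large treewidth. We give a short proof whose only external ingredient is Menger's theorem. It uses neither the Lovász Local Lemma nor the Bollobás–Thomason theorem on clique subdivisions. The algorithm is deterministic and needs treewidth $1000\ell^5$ for order $\ell$. The original needs $O(\ell^8)$ with randomness and $O(\ell^{12})$ without. The method also gives short proofs of their bramble theorem and of the reduction behind their lower bound for monadic second-order logic.

## 1. The theorem and previous work

Graphs are finite and simple. A *linkage* is a set of vertex-disjoint paths, where a path may be a single vertex. An $A$–$A'$ path meets $A$ only in its first vertex and $A'$ only in its last. For a vertex set $C$, we write $N(C)$ for its set of neighbours outside $C$.

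For linkages $\mathcal P,\mathcal Q$, let $I(\mathcal P,\mathcal Q)$ be the bipartite graph with sides $\mathcal P$ and $\mathcal Q$ in which two paths are adjacent if they intersect. The pair is a *topological grid-like minor of order $\ell$* if $I(\mathcal P,\mathcal Q)$ contains a subdivision of $K_\ell$.

A *$k$-web of order $h$* consists of:

- a tree $T$ of maximum degree at most 3, with disjoint subtrees $T_1,\dots,T_h$;
- sets $A_i\subseteq V(T_i)$ of vertices of degree at most 2 in $T$;
- a subgraph $B$ with $V(B)\cap V(T)=\bigcup_i A_i$ that contains $k$ disjoint $A_i$–$A_j$ paths for each $i<j$.

The web *contains* the subgraphs of $T\cup B$.

The central theorem of Kreutzer and Tazari is the following. Their perfect-bramble algorithm, meta-theorem and model-checking lower bound are applications of it.

**Theorem** [KT, Theorem 4.3]. *There are constants $c_1,c_2,c_3$ such that:*

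1. *If $\operatorname{tw}(G)\ge c_1\ell^5$, then $G$ has a $K_\ell$ minor or a topological grid-like minor of order $\ell$.*
2. *If $\operatorname{tw}(G)\ge c_2\ell^8$, then $G$ has a $K_{\ell^2}$ minor or a $c_3\ell^6$-web of order 4 containing a topological grid-like minor of order $\ell$.*
3. *If $\operatorname{tw}(G)\ge c_2\ell^8$, then $G$ has a topological grid-like minor of order $\ell$.*

*These objects can be found in expected polynomial time. They can be found deterministically if the two thresholds are raised to $O(\ell^7)$ and $O(\ell^{12})$.*

### Previous work

Reed and Wood [RW] showed that treewidth $O(\ell^4\sqrt{\log\ell})$ forces a grid-like minor, defined with a $K_\ell$ minor in place of a subdivision. The proof in [KT] makes their argument algorithmic. It combines a web construction with Moser's algorithmic Local Lemma [Mos] and an algorithmic version of the theorem that average degree $O(\ell^2)$ forces a subdivision of $K_\ell$ [BT]. Deterministic versions of the Local Lemma are now available [Har]. Up to such substitutions, this is the simplest previous proof I know.

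The polynomial grid theorem also yields grid-like minors [CC, CT]. Its best bound known to me is Hajiaghayi's $g^6\operatorname{polylog} g$ for a $g\times g$ grid, with a randomized algorithm [Haj]. These proofs are far longer, and applying their conclusions does not give the exponent 5.

### What is new

From now on, "find" means find in deterministic polynomial time.

**Theorem 1.** *Let $\ell\ge2$ and $h\ge4$.*

*(a) If $\operatorname{tw}(G)\ge1000\ell^5$, one can find a topological grid-like minor of order $\ell$.*

*(b) If $\operatorname{tw}(G)\ge1000h^3\ell^2$, one can find a $K_h$ minor or a $500h^2\ell^2$-web of order 4 containing a topological grid-like minor of order $\ell$.*

Part (a) strengthens statements 1 and 3. Part (b) with $h=\ell^2$ gives statement 2. All the algorithmic claims follow, and the case $\ell=1$ is trivial.

We keep Reed and Wood's distinction between sparsely and densely intersecting linkages. Three changes simplify the proof.

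- **The tree of the web is a path.** No tree-partition lemma is needed, and statement 3 needs no detour through $K_{\ell^2}$.
- **Pieces of that path serve as the branch vertices.** In the dense case we then need only *some* $\ell(\ell-1)$ vertices that can be linked in pairs, and we may choose them inside a minor. The hard part of [BT], connecting previously chosen branch vertices to a dense minor, disappears.
- **The sparse case is greedy.** One averaging inequality replaces the Local Lemma.

Sections 2 and 3 contain the whole proof. We use Menger's theorem in its usual algorithmic form: one can find a maximum $A$–$A'$ linkage and an $A$–$A'$ separator consisting of one vertex from each of its paths.

## 2. Three lemmas

The first lemma adapts the separation-pushing argument of Diestel, Gorbunov, Jensen and Thomassen [DGJT], which [KT] also uses. Leaf and Seymour [LS] use a related argument to maintain a prescribed tree as a rooted minor.

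**Lemma 2.** *If $\operatorname{tw}(G)\ge2hk$, one can find a path $R$, disjoint subpaths $R_1,\dots,R_h$ in this order, and for each $i<j$ a linkage $\mathcal L_{ij}$ of $k$ paths from $R_i$ to $R_j$ with no inner vertex on $R$.*

*Proof.* Put $w=hk$. A *comb* with set of *tips* $X$ is a path $R$, its *spine*, together with $|X|$ disjoint $R$–$X$ paths, its *teeth*. The first vertex of a tooth is its *foot*.

Call a nonempty connected vertex set $C$ *good* if $|N(C)|\le w$ and we have a comb in $G-C$ with tip set $N(C)$. A comb whose tips include $N(C)$ suffices, since teeth can be dropped. The components of $G$ are good, with empty combs.

Given a good $C$, we shall either finish or find a nonempty $S\subseteq C$ with $|S|\le w$ such that every component $C'$ of $G[C\setminus S]$ is good. We then recurse on these components. The sets $S$ are disjoint, so there are at most $|V(G)|$ steps. Note that $N(C')\subseteq N(C)\cup S$. If we never finished, the bags $N(C)\cup S$, arranged along the recursion, would therefore form a tree decomposition of width less than $2w$, a contradiction.

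So let $C$ be good, with $X=N(C)$ and spine $R$.

*Case 1: $|X|<w$.* Follow $R$ to its last foot, continue along that tooth to its tip $x$, and step to a neighbour $v\in C$. Take this path as the new spine, with $x$ and $v$ as one-vertex teeth. If $X$ is empty, instead take any $v\in C$ as a one-vertex comb. The new comb has tip set $X\cup\{v\}$, so $S=\{v\}$ works.

*Case 2: $|X|=w$.* Split $X$, in the order of the feet, into sets $X_1,\dots,X_h$ of size $k$. Let $R_i$ be the shortest subpath of $R$ containing the feet belonging to $X_i$. For each pair $A=X_i$, $A'=X_j$, find a maximum $A$–$A'$ linkage in $G[C\cup A\cup A']$. If all these linkages have $k$ paths, extend them along the teeth and finish.

Otherwise one of them comes with a separator $Y$ of size less than $|A|=|A'|$. Put $S=Y\cap C$. This set is nonempty, because $C$ is connected and has neighbours in both $A\setminus Y$ and $A'\setminus Y$.

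A component $C'$ of $G[C\setminus S]$ cannot have neighbours in both of these sets. By symmetry, suppose it has none in $A\setminus Y$. Then
$$N(C')\subseteq (X\setminus A)\cup Y. \tag{1}$$
Follow each path of the linkage from $A$ to its vertex in $Y$. This segment starts outside $C'$, and by (1) only its last vertex can belong to $N(C')$. Hence it avoids $C'$.

Append the segments ending in $Y\setminus A'$ to the corresponding teeth. These segments are disjoint and lie in $C$ apart from their first vertices. We obtain a comb in $G-C'$ whose $w$ tips include $(X\setminus A)\cup Y$. By (1), $C'$ is good. ∎

The potential in the next proof is a scalar form of the barrier of Batson, Spielman and Srivastava [BSS].

**Lemma 3.** *Let $V_1,\dots,V_r$ be disjoint sets of $k$ vertices in a graph, with at most $dk$ edges between any two of them, where $d$ is a positive integer. If $k\ge48rd$, one can find pairwise nonadjacent vertices $v_i\in V_i$.*

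*Proof.* For $v\in V_i$ and $j>i$, let $x_j(v)=|N(v)\cap V_j|/d$. Thus $\sum_{v\in V_i}x_j(v)\le k$.

We choose $v_1,v_2,\dots$ in order. Just before choosing $v_i$, put
$$t_j=8r+\sum_{s<i}\bigl(4-x_j(v_s)\bigr)\qquad(j\ge i).$$
We maintain that all these $t_j$ are positive and $\sum_{j\ge i}1/t_j\le1/8$. This holds for $i=1$.

Discard from $V_i$ the neighbours of earlier choices. Since $t_i>0$, there are at most $12rd\le k/4$ of them. Also discard every $v$ with $x_j(v)>t_j/2$ for some $j>i$. There are at most $\sum_{j>i}2k/t_j\le k/4$ of these. At least $k/2$ vertices remain, so each $x_j$ has mean at most 2 over them.

Fix $j>i$ and write $u=t_j+4$. For $0\le x\le u/2$ we have $1/(u-x)\le1/u+2x/u^2$. Hence the mean of $1/(t_j+4-x_j(v))$ over the remaining vertices is at most
$$\frac1u+\frac4{u^2}\le\frac1{u-4}=\frac1{t_j}.$$
Some remaining $v$ therefore satisfies $\sum_{j>i}1/(t_j+4-x_j(v))\le1/8$, with all denominators positive. Take it as $v_i$. ∎

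The third lemma begins with Mader's contraction argument [Mad].

**Lemma 4.** *Let $p\ge2$ be even. Let $H$ be a nonempty bipartite graph with sides $\mathcal P,\mathcal Q$ and at least $9p|V(H)|$ edges. One can find a set $Z\subseteq\mathcal P$ of size $p$ such that, given any partition of $Z$ into pairs, one can find disjoint paths in $H$ joining the pairs.*

*Proof.* Delete vertices, delete edges and contract edges, one at a time and keeping the graph simple, as long as $|E|\ge9p|V|>0$ is preserved. The final graph has $|E|=9p|V|$ and no isolated vertex. Each of its edges lies in at least $9p$ triangles, since otherwise it could be contracted.

Take a vertex of degree at most $18p$. Its neighbours induce a nonempty minor $F$ of $H$ with at most $18p$ vertices and minimum degree at least $9p$.

The vertices of $F$ are disjoint connected subsets of $H$. Let $W$ consist of those that meet $\mathcal P$. The others are single vertices of $\mathcal Q$, so they are pairwise nonadjacent. The minimum degree therefore gives $|W|\ge9p$.

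Call two distinct vertices of $F$ *friends* if they have at least $3p$ common neighbours in $F$, and *strangers* otherwise. No three vertices are pairwise strangers, since their neighbourhoods would cover more than $27p-9p=18p$ vertices. Choose $p$ vertices $Z'\subseteq W$ as follows.

- If some vertex of $W$ has $p$ strangers in $W$, take those. They are pairwise friends.
- Otherwise take any $p$ vertices of $W$. Any two have at least $7p$ common friends.

Now consider a pairing of $Z'$. In the second case, first insert an unused common friend between the two vertices of each pair. Then, in both cases, insert an unused common neighbour between every two consecutive friends. At most $5p/2<3p$ vertices are used, including $Z'$, so all choices can be made greedily. This gives disjoint paths in $F$ joining the pairs.

Form $Z$ by choosing a vertex of $\mathcal P$ in each member of $Z'$. Undoing the contractions gives the required paths in $H$. ∎

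## 3. Proof of Theorem 1

For part (a), set $h=\ell$. In both parts put
$$k=500h^2\ell^2,\qquad p=\ell(\ell-1),\qquad d=18p,\qquad r=\binom h2.$$
Then $\operatorname{tw}(G)\ge2hk$ and $48rd\le432h^2\ell^2\le k$. Apply Lemma 2, and index its $r$ linkages by the two-element subsets of $\{1,\dots,h\}$.

**Sparse case: $I(\mathcal L_e,\mathcal L_f)$ has at most $dk$ edges whenever $e\ne f$.**

Apply Lemma 3 to the intersection graph of all the paths. It gives pairwise disjoint paths $P_{ij}\in\mathcal L_{ij}$. Together with $R_1,\dots,R_h$, they give a $K_h$ minor, as required in (b). Moreover, $I(\{P_{ij}\},\{R_i\})$ is $K_h$ with every edge subdivided once, as required in (a).

**Dense case: some $H=I(\mathcal L_e,\mathcal L_f)$ with $e\ne f$ has more than $dk=9p|V(H)|$ edges.**

Choose $i\in e\setminus f$. The paths of $\mathcal L_e$ end at distinct vertices of $R_i$, and the paths of $\mathcal L_f$ avoid $R_i$.

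Take $Z\subseteq\mathcal L_e$ from Lemma 4. Cut $R_i$ into disjoint subpaths $D_1,\dots,D_\ell$, each containing the ends of exactly $\ell-1$ paths of $Z$. Name the paths of $Z$ ending on $D_a$ as $Z_{a,b}$, for $b\ne a$. By Lemma 4, we can join $Z_{a,b}$ to $Z_{b,a}$, for all $a<b$, by disjoint paths in $H$.

The set $\mathcal Q=\mathcal L_f\cup\{D_1,\dots,D_\ell\}$ is a linkage. In $I(\mathcal L_e,\mathcal Q)$, the vertex $D_a$ is adjacent to every $Z_{a,b}$. Thus this graph contains a subdivision of $K_\ell$ with branch vertices $D_1,\dots,D_\ell$. This proves (a).

For (b), choose a set $J\supseteq e\cup f$ of four indices. Let $B$ be the union of the six linkages with indices in $J$. Put $T=R$, and for $j\in J$ put $T_j=R_j$ and $A_j=V(B)\cap V(R_j)$. This is a $k$-web of order 4, and it contains $\mathcal L_e$ and $\mathcal Q$. ∎

**Remark.** The construction in [KT] uses two linkages of the web. Ours uses two linkages and $\ell$ subpaths of one $T_i$. If one wants the grid-like minor in statement 2 to lie in $B$ alone, apply Lemma 2 with $h=\ell+4$ and $k=500\ell^6$. Run the argument above on the first $\ell$ subpaths. Build the web on the part of $R$ spanning the last four, and add the grid-like minor to $B$. Treewidth $O(\ell^7)$ suffices for this.

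## 4. Two supplements

Neither result below is needed for Theorem 1. They show that the method also simplifies the other two topics of [KT].

### Brambles

A *bramble* is a family of connected subgraphs, any two of which intersect or are joined by an edge. Its *order* is the least size of a vertex set meeting all its members. The order is at most $\operatorname{tw}(G)+1$ [ST].

Let $G$ have $n$ vertices and treewidth $\tau\ge2$. Building on Grohe and Marx [GM], Theorem 3.9 of [KT] constructs a bramble of order $\Omega(\sqrt\tau/\log^3\tau)$ and size $O(\tau^{3/2}\log\tau\log n)$. It uses randomness, multicommodity flows and approximate sparsest cuts. Brambles of order $\sqrt\tau/\operatorname{polylog}\tau$ exist even with every vertex in at most two members [HKPS].

The following proof uses standard multiplicative weights and a doubling step in the spirit of the cut-matching game [KRV].

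**Theorem 5.** *One can find a bramble of order $\Omega(\sqrt\tau/\log\tau)$ and size $O(\tau\log n)$.*

*Proof.* Let $w\ge4$ be a power of 4. Run the recursion of Lemma 2, replacing the tests in Case 2 by the procedure below. The procedure repeatedly requests $w/2$ disjoint paths in $G[C\cup X]$ from one half $A$ of $X$ to the other half $A'$. The separator argument in Case 2 applies to any such pair. So if a request fails, we abandon the procedure and continue the recursion.

Give the vertices of $G$ positive weights with total $M$. We first find walks from one common centre to all vertices of $X$, whose weights sum to at most $(1+\log_2w)M$.

Maintain a partition of $X$ into clusters of equal size. Each cluster has a centre and a walk from that centre to each member. Its *cost* is the sum of the weights of these walks. Start with singletons, whose total cost is at most $M$.

In each round, keep the cheaper half of the clusters, let $A$ be their union, and link $A$ to $X\setminus A$. Each vertex of $X\setminus A$ joins its partner's cluster, using its partner's walk followed by the linking path. If the total cost was $D$, it is now at most $D/2+D/2+M$. After $\log_2w$ rounds one cluster remains, as required.

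Arrange $X$ in a fixed $\sqrt w\times\sqrt w$ array. The $i$th *cross* is the union of row $i$ and column $i$. Any two crosses meet, and each vertex lies in at most two. Hence the walks to some cross form a connected subgraph of weight at most $\varepsilon M$, where
$$\varepsilon=2(1+\log_2w)/\sqrt w.$$

Start with all weights equal to 1. Repeat $m=\lceil(\log_2n)/\varepsilon\rceil$ times: find such a subgraph, record it, and double the weights of its vertices. The recorded subgraphs contain crosses, so they form a bramble. The final total weight is at most $n(1+\varepsilon)^m\le2^{3\varepsilon m}$. Thus each vertex is used in at most $3\varepsilon m$ repetitions, and the order is at least $1/(3\varepsilon)$. In particular $1/(3\varepsilon)\le\tau+1$, so $m=O(\tau\log n)$.

The recursion produces a bramble whenever $2w\le\tau$. Try every power of 4 up to $n$ and keep the largest that succeeds. If $\tau\ge8$, it exceeds $\tau/8$. If none succeeds, then $\tau<8$, and we return a single vertex. ∎

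### The reduction for monadic second-order logic

The lower bound in [KT, Section 6] combines their Theorem 4.3 with Kreutzer's reduction through pseudo-walls [Kre]. Since our branch vertices lie along one path, we can give the reduction directly. The idea of writing the input on a coloured path is from [Kre]. As there, a vertex may carry several colours.

**Corollary 6.** *For every language $L\subseteq\{0,1\}^*$ in the polynomial hierarchy, there are an $\mathrm{MSO}_2$ sentence $\varphi$ and a polynomial $\ell$ with the following property. Given a word $u$ of length $N\ge1$ and a graph $G$ with $\operatorname{tw}(G)\ge1000\ell(N)^5$, one can find a colouring of $G$, with one edge colour and two vertex colours, that satisfies $\varphi$ if and only if $u\in L$.*

*Proof.* Membership in $L$ is expressed by a fixed number of quantifiers over witness strings, followed by a deterministic one-tape computation. Let $\ell=\ell(N)>N$ bound its time and space. Pad $u$ to length $\ell$ with a symbol $\#$.

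The computation table is coded by a fixed number of binary relations on the $\ell$ ordered positions, and its validity is a first-order property. On an ordered set, a binary relation is coded by a set and two simple graphs. So membership in $L$ is expressed on the padded word by a fixed sentence quantifying over positions, sets of positions and simple graphs on the positions.

Take the pair $(\mathcal P,\mathcal Q)$ from Theorem 1(a). In both cases of its proof, the branch vertices are subpaths $D_1,\dots,D_\ell\in\mathcal Q$ of $R$, which we number in order. Give the edges of $R$ the edge colour. Write the padded word on vertices $z_a\in D_a$, using the three nonempty sets of vertex colours. The order of the $z_a$ is definable from the coloured path, with the padding fixing its direction.

It remains to simulate quantifiers over graphs. Given edge sets $F_1,F_2$ and a vertex set $U$, take two copies of $V(G)$. Put the edges $F_i$ in layer $i$, and join the two copies of each vertex of $U$. Declare distinct $z_a,z_b$ adjacent if their copies in layer 2 are joined by a path avoiding the layer-2 component of every other $z_c$. This reachability condition is $\mathrm{MSO}_2$-definable and always defines a simple graph.

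Every simple graph $K$ on the $z_a$ arises in this way. Let $F_1,F_2$ be the edge sets of $\mathcal P,\mathcal Q$. Restrict our subdivision of $K_\ell$ to a subdivision of $K$, and for each of its edges $PQ$ put one vertex of $P\cap Q$ into $U$. Contracting the components of each layer then leaves exactly this subdivision and isolated vertices.

Thus both existential and universal quantifiers over graphs can be replaced by quantifiers over $(F_1,F_2,U)$. This gives $\varphi$. ∎

Consequently, suppose a class is closed under these colourings and a member of treewidth at least $1000\ell(N)^5$ can be generated in time $2^{o(N)}$. If $\mathrm{MSO}_2$ model checking on the class is in XP, then $L$ can be decided in time $2^{o(N)}$.

## References

- [BSS] J. Batson, D. Spielman, N. Srivastava. Twice-Ramanujan sparsifiers. *SIAM J. Comput.* 41 (2012).
- [BT] B. Bollobás, A. Thomason. Proof of a conjecture of Mader, Erdős and Hajnal on topological complete subgraphs. *European J. Combin.* 19 (1998).
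- [CC] C. Chekuri, J. Chuzhoy. Polynomial bounds for the grid-minor theorem. *J. ACM* 63 (2016).
- [CT] J. Chuzhoy, Z. Tan. Towards tight(er) bounds for the excluded grid theorem. *J. Combin. Theory B* 146 (2021).
- [DGJT] R. Diestel, K. Gorbunov, T. Jensen, C. Thomassen. Highly connected sets and the excluded grid theorem. *J. Combin. Theory B* 75 (1999).
- [GM] M. Grohe, D. Marx. On tree width, bramble size, and expansion. *J. Combin. Theory B* 99 (2009).
- [Haj] M. Hajiaghayi. A polynomial-time sixth-power excluded grid theorem. arXiv:2611.16755.
- [Har] D. Harris. Deterministic algorithms for the Lovász Local Lemma: simpler, more general, and more parallel. arXiv:1909.08065.
- [HKPS] M. Hatzel, P. Komosa, M. Pilipczuk, M. Sorge. Constant congestion brambles. arXiv:2008.02133.
- [KRV] R. Khandekar, S. Rao, U. Vazirani. Graph partitioning using single commodity flows. *J. ACM* 56 (2009).
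- [Kre] S. Kreutzer. On the parameterised intractability of monadic second-order logic. arXiv:0904.1302.
- [KT] S. Kreutzer, S. Tazari. On brambles, grid-like minors, and parameterized intractability of monadic second-order logic. arXiv:0907.3076.
- [LS] A. Leaf, P. Seymour. Tree-width and planar minors. *J. Combin. Theory B* 111 (2015).
- [Mad] W. Mader. Homomorphieeigenschaften und mittlere Kantendichte von Graphen. *Math. Ann.* 174 (1967).
- [Mos] R. Moser. A constructive proof of the Lovász Local Lemma. *STOC* 2009.
- [RW] B. Reed, D. Wood. Polynomial treewidth forces a large grid-like-minor. *European J. Combin.* 33 (2012).
- [ST] P. Seymour, R. Thomas. Graph searching and a min-max theorem for tree-width. *J. Combin. Theory B* 58 (1993).
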